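\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[all]{xy}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rmod}{\mathsf{mod}\text{-}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}

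\title[Representation types of derived canonical algebras]{Representation types in the derived equivalence class of a canonical algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over an arbitrary field, which canonical algebras are derived equivalent to a representation-finite algebra, and which are derived equivalent to an algebra that is not strictly wild. Neither answer depends on the size of the weights. The representation-finite representative is a modification of Perniok's Coxeter-Dynkin algebra, and it carries his finiteness theorem from the domestic case to the largest possible range. Over an algebraically closed field, the derived equivalence class of a canonical algebra with $t\geq1$ weights contains a representation-finite algebra if and only if $t\in\{2,3\}$, a domestic algebra if and only if $t\leq6$, and a tame algebra if and only if $t\leq8$.
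\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Canonical algebras were introduced by Ringel, first over algebraically closed fields \cite{Rin84} and then in general \cite{Rin90}. Their derived categories are those of weighted projective lines \cite{GL87} or, over an arbitrary field, of exceptional curves \cite{LP,Len,Kus,Bur}. Every canonical algebra is representation-infinite and most of them are wild. However, the representation type is not a derived invariant, so one may ask how simple the module category of a derived equivalent algebra can be.

A canonical algebra $C$ is built from a tame bimodule ${}_FM_G$, exceptional points $\rho_i\colon U_i\otimes_FM\to V_i$ with endomorphism rings $D_i$, and weights $p_i\geq2$, where $i\in I=\{1,\dots,t\}$ and $t\geq 1$. We put
\[
s_i=\dim{}_{D_i}U_i\cdot\dim(U_i)_F,\qquad s(J)=\sum_{i\in J}s_i\quad(J\subseteq I),\qquad s=s(I).
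\]
If the base field is algebraically closed, then $s_i=1$ and $s=t$. For $s\geq2$, Perniok \cite{Per} defines the \emph{Coxeter-Dynkin algebra} $B$ of these data. He proves that $B$ is derived equivalent to $C$, and that $B$ is representation-finite precisely in the domestic case $\sum_is_i(1-1/p_i)<2$. For $s=1$ he shows that the derived class contains no representation-finite tilted algebra. Our first result removes the restrictions to domestic type and to tilted algebras.

\begin{mainthm}\label{thm:A}
For a canonical algebra $C$ over any field, the following are equivalent:
\begin{enumerate}
\item $C$ is derived equivalent to a representation-finite algebra.
\item $C$ is derived equivalent to an algebra with only finitely many bricks, that is, to a $\tau$-tilting finite algebra.
\item $2\leq s\leq3$.
\end{enumerate}
If they hold, then the algebra $B^\flat$ of Definition \ref{def:flat} is representation-finite and derived equivalent to $C$.
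\end{mainthm}

The algebra $B^\flat$ equals $B$ if all weights are $2$, and otherwise differs from $B$ in the position of its arms. Our second result locates the boundary of wildness.

\begin{mainthm}\label{thm:B}
For a canonical algebra $C$ over any field, the following are equivalent:
\begin{enumerate}
\item $C$ is derived equivalent to an algebra which is not strictly wild.
\item There is a decomposition $I=J_+\sqcup J_-$ with $s(J_+)\leq4$ and $s(J_-)\leq4$.
\end{enumerate}
If they hold, then $C$ is derived equivalent to an algebra of which all but finitely many indecomposable modules are modules over one of two quotients, each derived equivalent to a tame hereditary or a tubular canonical algebra.
\end{mainthm}

Over an algebraically closed field we can also separate domestic from non-domestic tame type. Here representation-finite algebras count as domestic.

\begin{mainthm}\label{thm:C}
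Over an algebraically closed field, $C$ is derived equivalent to a representation-finite algebra if and only if $t\in\{2,3\}$, to a domestic algebra if and only if $t\leq6$, and to a tame algebra if and only if $t\leq8$.
\end{mainthm}

Parts of this picture are known over algebraically closed fields. There, the necessity of $t\leq3$ for finite type follows from Happel's computation of Hochschild cohomology \cite{Hap}; see also Meltzer's study of tilting complexes \cite{Mel}. Representation-finite representatives were studied for tubular types by Barot \cite{Bar}, and Happel and Seidel found Nakayama algebras representing certain wild weight triples \cite{HS}. The range $t\in\{2,3\}$ also occurs in Ladkani's theorem on derived equivalences with incidence algebras \cite{Lad}. Lenzing and Skowro\'nski described the quasi-tilted algebras of canonical type and determined the tame ones \cite{LS}. For weights $2$, our tame representatives are among their semiregular branch enlargements. To our knowledge, the existence statement of Theorem \ref{thm:A} for all weights, the converse statements over arbitrary fields, and the bounds $6$ and $8$ for the whole derived class are new.

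The converse statements rest on one inequality. If $Z$ is the middle term of the almost split sequence ending in an exceptional vector bundle $E$, then
\[
\langle Z,Z\rangle\leq(4-s)\,(\rk E)^2\dim_kF .
\]
If $E$ is a last or first summand of a tilting complex, then a shift of $Z$ is a module over the endomorphism algebra. This link between almost split sequences and one-point extensions was used by Barot and Lenzing \cite{BL}. To arrive at such a summand we remove torsion summands from either end of the tilting complex, and we show that every exceptional point survives at one of the two ends. This is the origin of the two sets in Theorem \ref{thm:B}.

\smallskip\noindent
\emph{Outline.} Section \ref{sec:curves} collects facts on exceptional curves and computes the Euler form. The representatives of finite and of tame type are constructed in Sections \ref{sec:flat} and \ref{sec:tame}. In Section \ref{sec:AR} we prove the above inequality and extract a brick from $Z$, and in Section \ref{sec:bricks} we show how such a brick forces infinite or wild type. Section \ref{sec:reduction} contains the removal of torsion summands, and Section \ref{sec:type} the proofs of the three theorems.

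\smallskip\noindent
\emph{Notation.} Algebras are finite-dimensional over a field $k$, modules are finitely generated right modules, functors are $k$-linear, and $\sD=\Hom_k(-,k)$. A \emph{brick} is an object whose endomorphism ring is a division algebra. It is \emph{exceptional} if it has no self-extensions. Two objects are \emph{orthogonal} if there are no non-zero morphisms between them in either direction. An algebra $\Lambda$ is \emph{strictly wild} if there is a fully faithful exact functor $\rmod\Gamma\to\rmod\Lambda$ for some wild hereditary algebra $\Gamma$. For algebraically closed $k$ this implies that $\Lambda$ is wild, hence not tame, in the usual sense.

\section{Exceptional curves and the Euler form}\label{sec:curves}

We use the input data of \cite[\S1]{Per}. Thus $F$ and $G$ are division algebras, $M$ is an $F$-$G$-bimodule with central $k$-action and $\dim{}_FM\cdot\dim M_G=4$, and the $\rho_i$ are pairwise non-isomorphic regular-simple representations of $M$. By \cite[Prop.~1.4]{Per} one also has $s_i=\dim{}_{D_i}V_i\cdot\dim(V_i)_G$.

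The \emph{squid algebra} $A$ has primitive idempotents $e_F$, $e_G$ and $e_i(j)$ for $1\leq j\leq p_i-1$, with corner rings $F$, $G$ and $D_i$. Its other non-zero components are
\[
e_FAe_G=M,\quad e_i(j)Ae_F=U_i,\quad e_i(j)Ae_G=V_i,\quad e_i(j)Ae_i(j')=D_i\ \ (j>j'),
\]
and the multiplication comes from the bimodule structures and the maps $\rho_i$. The vertices $e_i(j)$ form the \emph{$i$-th arm}. Since $A$ is derived equivalent to $C$ \cite{Rin90}, we work with $A$ from now on. For auxiliary squid algebras we allow $t=0$. Representations of $M$ are regarded as $A$-modules which vanish on the arms. We write $\langle-,-\rangle$ for the Euler form, computed with $k$-dimensions.

Let $\kH$ be the category of coherent sheaves on the corresponding exceptional curve. There is an identification $\kD:=\kD^b(\kH)=\kD^b(\rmod A)$ with the following standard properties; see \cite{LP,Len,Kus} and, for the description by hereditary orders, \cite[\S3]{Bur}.

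\begin{enumerate}[label=(H\arabic*)]
\item $\kH$ is a hereditary abelian category with finite-dimensional $\Hom$- and $\Ext$-spaces. It has an autoequivalence $\tau$ with functorial isomorphisms $\Ext^1(X,Y)\cong\sD\Hom(Y,\tau X)$.
\item Every sheaf is the direct sum of a \emph{torsion sheaf} (an object of finite length) and a \emph{bundle} (an object without simple subobjects). The torsion sheaves form infinitely many pairwise orthogonal uniserial categories, the \emph{tubes}. For $i\in I$, the $i$-th tube has $p_i$ simple objects $S_{i,j}$, $j\in\ZZ/p_i$, with $\tau S_{i,j}=S_{i,j-1}$ and $\End(S_{i,j})=D_i$. Each of the other tubes is \emph{homogeneous}: it has a single simple object, which is fixed by $\tau$.
\item The modules $T_F=e_FA$ and $T_G=e_GA$ are bundles. They satisfy $\Hom(T_F,S_{i,0})=U_i$ and $\Hom(T_G,S_{i,0})=V_i$, and have no non-zero maps to $S_{i,j}$ for $j\neq0$. The module $T_i(j)=e_i(j)A$ is the uniserial sheaf with top $S_{i,0}$ and length $p_i-j$, and $\rho_i$ is the uniserial sheaf $R_i$ with top $S_{i,0}$ and length $p_i$. The remaining regular-simple representations of $M$ are the simple objects of the homogeneous tubes.
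\item For a non-zero regular representation $R$ of $M$, the linear form $\rk x=\langle x,R\rangle/\langle T_F,R\rangle$ is independent of $R$ and $\tau$-invariant. It vanishes on torsion sheaves and is positive on non-zero bundles.
\item For every bundle $N$ there is a tilting bundle $Q$ with $\Ext^1(Q,N)=0$, for instance a sufficiently negative twist of the canonical tilting bundle.
\end{enumerate}

Every indecomposable object of $\kD$ has the form $Y[n]$ with $Y\in\kH$, and we call $n$ its \emph{shift}. A non-zero morphism between indecomposable objects preserves the shift or raises it by one. The exceptional torsion sheaves are the indecomposable objects of length less than $p_i$ in the $i$-th tube, $i\in I$.

By \cite{Ric}, the basic algebras derived equivalent to $A$ are the endomorphism algebras $\Lambda$ of basic tilting complexes $T=\bigoplus_vT_v$ in $\kD$. We identify $T_v$ with $e_v\Lambda$, and $\rmod\Lambda$ with
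\[
\{Y\in\kD\mid\Hom(T,Y[n])=0\text{ for all }n\neq0\}.
\]
The vertex $v$ lies in the support of a module $Y$ if and only if $\Hom(T_v,Y)\neq0$. For an indecomposable module $Y$ we have $\langle Y,Y\rangle=\dim_k\End(Y)-\dim_k\Ext^1(Y,Y)$. By the Happel--Ringel lemma \cite[\S4]{HR}, the $T_v$ are exceptional and can be ordered so that non-zero morphisms go in one direction only.

For $x\in\mathsf K_0(\kD)$ we define
\[
m_{i,j}(x)=\frac{\langle x,S_{i,j}\rangle}{\dim_kU_i}.
\]
Then $\sum_jm_{i,j}(x)=\rk x$ for each $i$, and $m_{i,j}(\tau x)=m_{i,j+1}(x)$. If $Y$ is a bundle, then (H1) shows that $m_{i,j}(Y)\geq0$ and that, for all integers $a$ and $n$,
\begin{equation}\label{eq:hom}
\begin{aligned}
\Hom(Y,S_{i,a}[n])\neq0&\iff n=0\text{ and }m_{i,a}(Y)\neq0,\\
\Hom(S_{i,a}[-a],Y[n])\neq0&\iff n=1-a\text{ and }m_{i,a-1}(Y)\neq0.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:euler}
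Let $t\geq1$. For every $x\in\mathsf K_0(\kD)$,
\[
\frac{\langle x,x\rangle}{\dim_kF}=\Big(1-\frac s2\Big)(\rk x)^2+\frac12\sum_{i\in I}s_i\sum_{j\in\ZZ/p_i}m_{i,j}(x)^2 .
\]
\end{lemma}

\begin{proof}
The class $[R_1]$ is a combination of $[T_F]$ and $[T_G]$ in which $[T_G]$ occurs. So $\mathsf K_0(\kD)\otimes\QQ$ is spanned by $[T_F]$ and the $[S_{i,j}]$, and we can write $x=r[T_F]+\sum y_{i,j}[S_{i,j}]$ with $r=\rk x$. Put
\[
z_{i,j}=(y_{i,j}-y_{i,j+1})\dim_kD_i/\dim_kU_i .
\]
Then $m_{i,0}(x)=r+z_{i,0}$ and $m_{i,j}(x)=z_{i,j}$ for $j\neq0$. Using (H1)--(H3) and the equality $(\dim_kU_i)^2=s_i\dim_kD_i\dim_kF$, we obtain
\begin{align*}
\langle x,x\rangle&=r^2\dim_kF+r\sum_i(y_{i,0}-y_{i,1})\dim_kU_i+\frac12\sum_{i,j}(y_{i,j}-y_{i,j+1})^2\dim_kD_i\\
&=\dim_kF\cdot\Big(r^2+\sum_is_i\Big(rz_{i,0}+\frac12\sum_jz_{i,j}^2\Big)\Big).
\end{align*}
The inner bracket equals $\frac12\big(\sum_jm_{i,j}(x)^2-r^2\big)$.
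\end{proof}

\section{Reflected Coxeter-Dynkin algebras}\label{sec:flat}

In this section we assume $s\geq2$ and construct the representative for Theorem \ref{thm:A}. Let $A_2$ be the squid algebra with the given exceptional points and all weights equal to $2$. Put $U_i^\vee=\Hom_{D_i}(U_i,D_i)$, and let $W$ be the cokernel of the map $M\to\bigoplus_iU_i^\vee\otimes_{D_i}V_i$ induced by the $\rho_i$. The Coxeter-Dynkin algebra for these weights is
\[
B_2=\begin{pmatrix}F&\bigoplus_iU_i^\vee&W\\0&\prod_iD_i&\bigoplus_iV_i\\0&0&G\end{pmatrix},
\]
with multiplication given by the projection onto $W$. We use the following special case of Perniok's results.

\begin{theorem}[{\cite[Prop.~1.4, Thm.~2.4, Thm.~6.2]{Per}}]\label{thm:per}
The universal map $\theta\colon e_FA_2\to\bigoplus_iU_i^\vee\otimes_{D_i}e_i(1)A_2$ is injective, and $e_GA_2\oplus\bigoplus_ie_i(1)A_2\oplus\operatorname{cok}\theta$ is a tilting module with endomorphism algebra $B_2$. If $s\leq3$, then $B_2$ is representation-finite.
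\end{theorem}

Whereas the arms of $B$ are attached to the middle vertices of $B_2$, we attach them to the vertex $G$.

\begin{definition}\label{def:flat}
The \emph{reflected Coxeter-Dynkin algebra} $B^\flat$ has primitive idempotents $e_F$, $e_G$ and $e_{i,a}$ for $0\leq a\leq p_i-2$, with corner rings $F$, $G$ and $D_i$. The idempotents $e_F$, $e_G$ and $e_{i,0}$ cut out the algebra $B_2$. The remaining non-zero components occur for $p_i\geq3$ and are
\[
e_GB^\flat e_{i,1}=\sD V_i,\qquad e_{i,a}B^\flat e_{i,a+1}=\sD D_i\quad(0\leq a\leq p_i-3).
\]
The only non-zero products of off-diagonal components are those of $B_2$ and the pairings
\[
V_i\otimes_G\sD V_i\longrightarrow\sD D_i,\qquad v\otimes\lambda\longmapsto(d\mapsto\lambda(dv)).
\]
\end{definition}

Thus $B^\flat$ is a quotient of the tensor algebra of the species
\[
\xymatrix@R=0.8pc{
&D_1\ar[dr]^{V_1}&&D_1\ar[r]&\cdots\ar[r]&D_1\\
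F\ar[ur]^{U_1^\vee}\ar[dr]_{U_t^\vee}&\vdots&G\ar[ur]^{\sD V_1}\ar[dr]_{\sD V_t}&\vdots&&\vdots\\
&D_t\ar[ur]_{V_t}&&D_t\ar[r]&\cdots\ar[r]&D_t}
\]
in which the $i$-th row has $p_i-2$ vertices to the right of $G$. The arms come from shifted simple objects. This is a standard way to produce radical square zero relations; it was recently applied to weighted projective lines in \cite{KLS}. The next lemma does not need the assumption $s\geq2$.

\begin{lemma}\label{lem:simples}
For each $i\in I$ choose an interval of $p_i-1$ consecutive integers, and let $\Sigma$ be the sum of all $S_{i,a}[-a]$ with $a$ in the $i$-th interval. Then $\Hom(\Sigma,\Sigma[n])=0$ for $n\neq0$. The only non-zero morphism spaces between distinct summands are
\[
\Hom(S_{i,a+1}[-a-1],S_{i,a}[-a])\cong\sD D_i .
\]
Moreover, $T_F\oplus T_G\oplus\Sigma$ generates $\kD$ as a thick subcategory.
\end{lemma}

\begin{proof}
The space $\Ext^1(S_{i,a},S_{i,b})\cong\sD\Hom(S_{i,b},S_{i,a-1})$ is non-zero only for $b\equiv a-1$ modulo $p_i$, and inside the interval this means $b=a-1$. This proves the first two claims. The thick subcategory in question contains all representations of $M$, in particular $R_i$, and all simple objects of the $i$-th tube except possibly one. Each simple object of this tube occurs exactly once in $R_i$, so it contains all of them. Hence it contains $A$.
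\end{proof}

\begin{theorem}\label{thm:flat}
The algebra $B^\flat$ is derived equivalent to $A$. If $s\leq3$, then it is representation-finite.
\end{theorem}

\begin{proof}
The object $T_F\oplus T_G\oplus\bigoplus_iS_{i,0}$ is a direct summand of $A$ with endomorphism algebra $A_2$. So it generates a thick subcategory equivalent to $\kD^b(\rmod A_2)$. In this subcategory $\theta$ becomes the universal map
\[
T_F\longrightarrow\bigoplus_iU_i^\vee\otimes_{D_i}S_{i,0}.
\]
It induces a bijection under each functor $\Hom(-,S_{i,0})$ and has a semisimple target, so it is an epimorphism in $\kH$. Its cone is therefore $L[1]$ for a bundle $L$. From
\[
[L]=[T_F]-\sum_i\dim{}_{D_i}U_i\cdot[S_{i,0}]
\]
we read off that $m_{i,j}(L)\neq0$ exactly for $j=-1$. Recall that $m_{i,j}(T_G)\neq0$ exactly for $j=0$. We put
\[
T^\flat=L[1]\ \oplus\ T_G\ \oplus\ \bigoplus_{i\in I}\bigoplus_{a=0}^{p_i-2}S_{i,a}[-a].
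\]

By Theorem \ref{thm:per}, the summand $L[1]\oplus T_G\oplus\bigoplus_iS_{i,0}$ has no non-zero morphisms to its non-trivial shifts, and its endomorphism algebra is $B_2$. Let $1\leq a\leq p_i-2$. By \eqref{eq:hom}, the only non-zero morphisms, in any degree and either direction, between $S_{i,a}[-a]$ and $L[1]\oplus T_G$ are those in
\[
\Hom(S_{i,1}[-1],T_G)\cong\sD\Hom(T_G,S_{i,0})=\sD V_i .
\]
As $T^\flat$ generates $T_F$, Lemma \ref{lem:simples} now shows that $T^\flat$ is a tilting complex. By the functoriality of Serre duality, the composition $S_{i,1}[-1]\to T_G\to S_{i,0}$ is the pairing of Definition \ref{def:flat}. All other new compositions lie in vanishing morphism spaces. Hence $\End(T^\flat)\cong B^\flat$.

Now let $s\leq3$, and let $Y[n]$ be a $B^\flat$-module, where $Y$ is an indecomposable sheaf. Suppose first that $Y$ is torsion. If $\Hom(T_G,Y)\neq0$ then $n=0$, and if $\Hom(L,Y)\neq0$ then $n=1$. Both spaces are non-zero when $Y$ lies in a homogeneous tube, or lies in the $i$-th tube and has length at least $p_i$. This leaves finitely many $Y$, and each of them determines $n$.

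Suppose that $Y$ is a bundle. By \eqref{eq:hom}, the vertex $(i,a)$ can lie in the support of $Y[n]$ only for $a=1-n$. The vertex $G$ requires $n\in\{0,1\}$, and the vertex $F$ requires $n\in\{1,2\}$. There are three cases.
\begin{itemize}
\item If $n=1$, then $Y[n]$ is a $B_2$-module, and Theorem \ref{thm:per} applies.
\item If $n=0$, then $Y$ is a representation of the star-shaped species with centre $G$ and bimodules $\sD V_i$, $p_i\geq3$. The products of the valuations on its edges are the $s_i$, and their sum is at most $3$. So the star is a Dynkin diagram and has finite type \cite{DR}.
\item Otherwise there are no morphisms between distinct vertices of the support, so $Y[n]$ is simple.\qedhere
\end{itemize}
\end{proof}

\section{A tame representative}\label{sec:tame}

The representative for Theorem \ref{thm:B} is obtained by distributing the arms over the two sides of the bimodule. We fix a decomposition $I=J_+\sqcup J_-$ and put
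\[
T_J=T_F\oplus T_G\ \oplus\ \bigoplus_{i\in J_+}\bigoplus_{a=2-p_i}^{0}S_{i,a}[-a]\ \oplus\ \bigoplus_{i\in J_-}\bigoplus_{a=1}^{p_i-1}S_{i,a}[-a].
\]
By \eqref{eq:hom}, the only morphisms in any degree between $T_F\oplus T_G$ and the other summands go to $S_{i,0}$ for $i\in J_+$, or come from $S_{i,1}[-1]$ for $i\in J_-$. With Lemma \ref{lem:simples} it follows that $T_J$ is a tilting complex. Let $\Lambda_J=\End(T_J)$ and
\[
\Lambda^+=\End\Big(T_F\oplus T_G\oplus\bigoplus_{i\in J_+}S_{i,0}\Big),\qquad
\Lambda^-=\End\Big(T_F\oplus T_G\oplus\bigoplus_{i\in J_-}S_{i,1}[-1]\Big).
\]
No non-zero morphism in $\Lambda^\pm$ factors through the omitted summands, so $\Lambda^\pm$ is the quotient of $\Lambda_J$ by the ideal generated by their idempotents.

The algebra $\Lambda^+$ is the squid algebra with points indexed by $J_+$ and weights $2$. By Serre duality, $\Lambda^-$ is the coextension of $\End(T_F\oplus T_G)$ by the modules $\rho_i$, $i\in J_-$. Applying the above construction to these points alone, with weights $2$, shows that $\Lambda^-$ is derived equivalent to the corresponding squid algebra. In particular, $\Lambda^\pm$ is derived equivalent to a tame hereditary algebra if $s(J_\pm)\leq3$, and to a tubular canonical algebra if $s(J_\pm)=4$ \cite{Rin90}.

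\begin{proposition}\label{prop:tame}
Apart from finitely many exceptional modules, every indecomposable $\Lambda_J$-module is a module over $\Lambda^+$ or over $\Lambda^-$. If $s(J_+)\leq4$ and $s(J_-)\leq4$, then $\Lambda_J$ is not strictly wild.
\end{proposition}

\begin{proof}
Let $Y[n]$ be a module, where $Y$ is an indecomposable sheaf. If $Y$ is a bundle, then $S_{i,a}[-a]$ can map to $Y[n]$ only for $a=1-n$. So $Y[n]$ is a $\Lambda^+$-module for $n=1$, a $\Lambda^-$-module for $n=0$, and simple otherwise. If $Y$ is torsion and not exceptional, then $\Hom(T_F,Y)\neq0$, so $n=0$. A summand $S_{i,a}[-a]$ mapping to $Y$ then has $a\in\{0,1\}$ and belongs to the tube of $Y$. Only one of these two values of $a$ occurs in each tube. This proves the first claim.

For weights $2$ we have $m_{i,0}(x)^2+m_{i,1}(x)^2\geq\frac12(\rk x)^2$. So if $s(J_\pm)\leq4$, the Euler form of $\Lambda^\pm$ is positive semidefinite by Lemma \ref{lem:euler}; for $J_\pm=\emptyset$ this is the tameness of $M$. Since $\rmod\Lambda^\pm$ is closed under extensions in $\rmod\Lambda_J$, we conclude that
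\begin{equation}\label{eq:tame}
\dim_k\Ext^1(Y,Y)\leq\dim_k\End(Y)
\end{equation}
for every indecomposable $\Lambda_J$-module $Y$.

A wild hereditary algebra has an indecomposable module violating \eqref{eq:tame}. Indeed, fix a dimension vector with negative Euler form and take a module of this dimension vector whose endomorphism algebra has least dimension. It has no extensions between complementary summands, so one of its indecomposable summands has negative Euler form. A fully faithful exact functor preserves endomorphism algebras and is injective on $\Ext^1$. Hence $\Lambda_J$ is not strictly wild.
\end{proof}

\section{Almost split sequences ending in exceptional bundles}\label{sec:AR}

We turn to the converse statements. Let $E$ be an exceptional sheaf. The space $\Ext^1(E,\tau E)$ is one-dimensional over $\End(E)$ and over $\End(\tau E)$. So every non-split sequence
\begin{equation}\label{eq:AR}
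0\longrightarrow\tau E\stackrel{\alpha}{\longrightarrow}Z\stackrel{\beta}{\longrightarrow}E\longrightarrow0
\end{equation}
is almost split, and it is unique up to an automorphism of $\tau E$. The existence of a brick in the next result is an analogue of a known fact on wild hereditary algebras, cf.\ \cite{Ker}.

\begin{proposition}\label{prop:brick}
Let $s\geq4$ and let $E$ be an exceptional bundle. Then $Z$ has a direct summand $N$ which is a brick and satisfies
\[
\langle N,N\rangle\leq\langle Z,Z\rangle\leq(4-s)\,(\rk E)^2\dim_kF .
\]
\end{proposition}

\begin{proof}
Put $r=\rk E$. We will repeatedly use that $\Ext^1$ is right exact in both variables.

\smallskip\noindent
\underline{Step 1: the bound for $Z$.} We have $m_{i,j}(Z)=m_{i,j}(E)+m_{i,j+1}(E)$. Since $p_i\geq2$, these numbers lie between $0$ and $r$, and their sum over $j$ is $2r$. Hence $\sum_jm_{i,j}(Z)^2\leq2r^2$, and Lemma \ref{lem:euler} gives
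\[
\langle Z,Z\rangle/\dim_kF\leq\Big(1-\frac s2\Big)4r^2+sr^2=(4-s)r^2.
\]
In particular $\Ext^1(Z,Z)\neq0$.

\smallskip\noindent
\underline{Step 2: $\End(Z)$ is semisimple.} Applying $\Hom(E,-)$ to \eqref{eq:AR} and using Serre duality, we get
\begin{equation}\label{eq:perp}
\Hom(E,Z)=\Ext^1(E,Z)=\Ext^1(Z,\tau E)=0 .
\end{equation}
Therefore $\Ext^1(\tau E,E)\cong\Ext^1(\tau E,Z)\cong\Ext^1(Z,Z)\neq0$. As $\Ext^1(E,E)=0$, there is no monomorphism $\tau E\to E$. Also, by \eqref{eq:perp}, composition with $\alpha$ is a bijection $\End(Z)\to\Hom(\tau E,Z)$. This yields a ring homomorphism
\[
\End(\tau E)\longrightarrow\End(Z),\quad u\longmapsto\tilde u,\qquad\text{with }\tilde u\alpha=\alpha u .
\]

We claim that every $g\colon\tau E\to E$ can be written as $g=\beta\varepsilon\alpha u$, with an idempotent $\varepsilon\neq1$ of $\End(Z)$ and an automorphism $u$ of $\tau E$. For $g=0$ take $\varepsilon=0$. Otherwise the image $K$ of $g$ is a bundle with $0<\rk K<r$. The map $\Ext^1(E/K,\tau E)\to\Ext^1(E/K,K)$ is surjective. Lifting the class of $0\to K\to E\to E/K\to0$ gives a bicartesian square, and hence an exact sequence
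\[
0\longrightarrow\tau E\longrightarrow K\oplus Y\longrightarrow E\longrightarrow0
\]
whose components through $K$ compose to $g$. It does not split, because for reasons of rank $K$ is not a summand of $\tau E\oplus E$. So it is isomorphic to \eqref{eq:AR} up to an automorphism of $\tau E$, and the projection onto $K$ provides $\varepsilon$.

Let $\psi\in\rad\End(Z)$ and write $\beta\psi\alpha=\beta\varepsilon\alpha u$. Then $\psi\alpha-\varepsilon\alpha u=\alpha w$ for some $w\in\End(\tau E)$, so $\psi=\varepsilon\tilde u+\tilde w$. If $w\neq0$, then $\varepsilon=(\psi-\tilde w)\tilde u^{-1}$ is invertible, which is false. Hence $w=0$, and the idempotent $\varepsilon=\psi\tilde u^{-1}$ lies in the radical. Thus $\varepsilon=0$ and $\psi=0$. In particular, every indecomposable summand of $Z$ is a brick.

\smallskip\noindent
\underline{Step 3: the choice of $N$.} Decompose $Z=\bigoplus_aZ_a$ into indecomposable bundles. The components $\alpha_a$ and $\beta_a$ are irreducible, so each is a monomorphism or an epimorphism. If $\beta_a$ is a monomorphism, then $\Ext^1(Z_a,E)=0$, and \eqref{eq:perp} gives $\Ext^1(Z_a,Z)=0$. If $\alpha_a$ is an epimorphism, then $\Ext^1(\tau E,Z_a)=0$, and \eqref{eq:perp} gives $\Ext^1(Z,Z_a)=0$.

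Since $\Ext^1(Z,Z)\neq0$, some $\beta_b$ is an epimorphism with non-zero kernel. Put $N=Z_b$, so that $\rk N>r$. Every other $Z_a$ has rank less than $r$, so $\alpha_a$ is an epimorphism and $\beta_a$ is a monomorphism. Hence $\Ext^1(Z,Z)=\Ext^1(N,N)$, and $\langle N,N\rangle\leq\langle Z,Z\rangle$ follows.
\end{proof}

\section{Bricks with self-extensions}\label{sec:bricks}

In this section $\Lambda=\End(T)$ for a tilting complex $T\in\kD$. We show that one brick with enough self-extensions decides the representation type. The arguments apply equally to finite and to imperfect fields.

If $\mathcal S$ is a set of pairwise orthogonal bricks in $\kH\cap\rmod\Lambda$, then the modules filtered by $\mathcal S$ form an exact abelian subcategory of $\rmod\Lambda$ with simple objects $\mathcal S$ \cite[\S1]{Rin76}. This subcategory lies in $\kH$, so $\Ext^1$ is right exact on it. We use the following consequence.
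\begin{enumerate}
\item[$(*)$] If $Y$ is uniserial in this subcategory, $N\in\mathcal S$, and $\Ext^1(\operatorname{soc}Y,N)\neq0$, then there is a uniserial object $Y'$ with socle $N$ and $Y'/N\cong Y$.
\end{enumerate}
Indeed, it suffices to lift a non-zero class from $\Ext^1(\operatorname{soc}Y,N)$ to $\Ext^1(Y,N)$.

\begin{proposition}\label{prop:infinite}
If $\rmod\Lambda$ contains a brick $N$ with $\langle N,N\rangle\leq0$, then it contains infinitely many bricks.
\end{proposition}

\begin{proof}
After shifting $T$ we may assume $N\in\kH$. Since $\Ext^1(N,N)\neq0$, statement $(*)$ with $\mathcal S=\{N\}$ gives uniserial objects $N_m$ of every length $m$. Let $\mathcal T$ be the torsion class of modules filtered by quotients of $N$. If $\Lambda$ had only finitely many bricks, then every module in $\mathcal T$ would be generated by a single module $U\in\mathcal T$ \cite{DIJ}. Suppose that $U$ is filtered by $l$ quotients of $N$. By induction on $l$, every map $U\to N_m$ has its image in the subobject of length at most $l$. So $U$ does not generate $N_{l+1}$, a contradiction.
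\end{proof}

\begin{proposition}\label{prop:wild}
If $\rmod\Lambda$ contains a brick $N$ with $\langle N,N\rangle<0$, then $\Lambda$ is strictly wild.
\end{proposition}

\begin{proof}
Again assume $N\in\kH$. The Euler form is indefinite, so $t\geq1$, and $N$ is a bundle by Lemma \ref{lem:euler}.

\smallskip\noindent
\underline{Step 1.} \emph{There is $X\in\kH\cap\rmod\Lambda$ which is orthogonal to $N$ and satisfies $\Ext^1(X,N)\neq0$.}

Choose $Q$ as in (H5). Then $N$ is generated by $Q$, and a right $\add(Q)$-approximation gives an exact sequence of bundles
\[
0\longrightarrow Q_1\stackrel{\sigma}{\longrightarrow}Q_0\stackrel{\pi}{\longrightarrow}N\longrightarrow0
\]
with $\Ext^1(Q_0,N)=0=\Ext^1(Q_0,Q_1)$. By right exactness also $\Ext^1(Q_1,Q_1)=0$. Hence a given non-zero class $\xi\in\Ext^1(N,N)$ is represented by $\pi\eta$ for some $\eta\colon Q_1\to Q_0$. For a monic polynomial $f\in k[x]$, let $X_f\in\kD$ be the cone of
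\[
\sigma_f=\sigma\otimes1+\eta\otimes x\colon\quad Q_1\otimes_kk[x]/(f)\longrightarrow Q_0\otimes_kk[x]/(f).
\]
Then $[X_f]=\deg f\cdot[N]$ and $X_x=N$, and $X_{x^2}$ is the self-extension of $N$ with class $\pm\xi$.

Let $\Phi$ be one of the functors $\Hom(Y,-)$ or $\Hom(-,Y)$ with $Y\in\kD$. By the long exact sequence, $\dim_k\Phi(X_f)$ is the sum of the dimensions of a kernel and a cokernel of two fixed matrices over $k[x]$, reduced modulo $f$. Their Smith normal forms give
\[
\dim_k\Phi(X_f)=c\deg f+\sum_a\deg\gcd(f,h_a),
\]
with an integer $c\geq0$ and finitely many non-zero polynomials $h_a$, all independent of $f$. If $\dim_k\Phi(X_{x^2})=\dim_k\Phi(N)$, then $c=0$, and so $\Phi(X_f)=0$ for all but finitely many irreducible $f$.

This applies to $\Hom(N,-)$ and $\Hom(-,N)$, because $N$ is a brick and $\xi\neq0$. It also applies to $\Hom(-,R_1[1])$ and to $\Hom(T[n],-)$ for $n\neq0$, because these functors vanish on $N$. For all but finitely many $n$, the last functor vanishes on every $X_f$. As $k[x]$ has infinitely many monic irreducible polynomials, there is one for which all these functors vanish on $X=X_f$. Then $X$ is a $\Lambda$-module orthogonal to $N$.

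Since $\kH$ is hereditary, $X\cong\operatorname{cok}\sigma_f\oplus(\ker\sigma_f)[1]$. The bundle $\ker\sigma_f$ has no non-zero map to $R_1$, so it is zero by (H4). Thus $X\in\kH$, and $\langle X,N\rangle<0$ gives $\Ext^1(X,N)\neq0$.

\smallskip\noindent
\underline{Step 2.} \emph{If $X$ has least length as a $\Lambda$-module among the objects of Step 1, then it is a brick.}

Otherwise, take a non-zero non-invertible endomorphism, and let $X'$ and $K$ be its image and kernel in $\rmod\Lambda$. Both are shorter than $X$. Being a submodule and a quotient of $X$, the module $X'$ is orthogonal to $N$, and all its indecomposable summands have shift $0$. By minimality $\Ext^1(X',N)=0$, so $\Hom(X',N[n])=0$ for all $n$. It follows that $\Hom(K,N[n])\cong\Hom(X,N[n])$ for all $n$.

Choose an indecomposable summand $K_0$ of $K$ with $\Hom(K_0,N[1])\neq0$. Its shift is $0$ or $1$. Since $K_0$ embeds into $X$, the shift is $0$ and $\Hom(N,K_0)=0$. Moreover $\Hom(K_0,N)=0$. This contradicts the minimality of $X$.

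\smallskip\noindent
\underline{Step 3.} \emph{There is a wild bimodule in $\rmod\Lambda$.}

Let $\kW$ be the category of modules filtered by the orthogonal bricks $X$ and $N$. By $(*)$ there are uniserial objects $Y_m\in\kW$ with top $X$ and $m$ further composition factors, all equal to $N$. The dimension of $\Ext^1(Y_{m-2},N)$ is $-\langle X,N\rangle-(m-2)\langle N,N\rangle$. So for large $m$ this space contains two elements which are linearly independent over $\End(N)$. They define an extension
\[
0\longrightarrow N\oplus N\longrightarrow Y_m'\longrightarrow Y_{m-2}\longrightarrow0
\]
with $\Hom(Y'_m,N)=0$. Thus $Y'_m$ also has top $X$. It has the same composition factors as $Y_m$, but it is not uniserial.

The factor $X$ occurs just once in $Y_m$ and in $Y_m'$, namely as the top. So every non-zero map between any two of these objects is surjective, and therefore bijective. Hence $Y_m$ and $Y'_m$ are orthogonal bricks, and their endomorphism algebras embed into $\End(X)$. On the other hand,
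\[
\dim_k\Ext^1(Y_m,Y'_m)=-\big\langle[X]+m[N],[X]+m[N]\big\rangle
\]
tends to infinity with $m$. For large $m$, the bimodule $\Ext^1(Y_m,Y'_m)$ therefore has dimension at least $3$ on both sides. By \cite[\S1.5]{Rin76}, the extensions of sums of copies of $Y_m$ by sums of copies of $Y'_m$ form an exact abelian subcategory of $\rmod\Lambda$, equivalent to the module category of a hereditary algebra with two simple modules and these valuations. This algebra is wild.
\end{proof}

\section{Reduction of weights}\label{sec:reduction}

Let again $\Lambda=\End(T)$ for a basic tilting complex $T\in\kD$. Our aim is to find a quotient of $\Lambda$ to which Proposition \ref{prop:brick} applies.

An exceptional object of $\kD$ has \emph{bundle type} if it is a shifted bundle, and \emph{type $i$} if it is a shifted object of the $i$-th tube. The type of a vertex $v$ is the type of $T_v$. Since the $[T_v]$ generate the Grothendieck group, there are vertices of bundle type. We call $v$ \emph{maximal} if $\Hom(T_v,T_u)=0$ for all $u\neq v$, and \emph{minimal} if $\Hom(T_u,T_v)=0$ for all $u\neq v$. Maximal and minimal vertices exist.

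We say that $T$ is \emph{aligned} if all its summands of bundle type have the same shift. Let $S$ be the simple object of a homogeneous tube. Then $\Hom(T_u,S[n])\neq0$ if and only if $T_u$ has bundle type and shift $n$. Therefore
\begin{equation}\label{eq:aligned}
T\text{ is aligned}\iff\text{some shift of $S$ is a $\Lambda$-module.}
\end{equation}

\begin{lemma}\label{lem:end}
Let $T_v=E\in\kH$ and let $Z$ be the middle term of \eqref{eq:AR}. If $v$ is maximal, then $Z$ is a $\Lambda$-module. If $v$ is minimal, then $Z[1]$ is a $\Lambda$-module.
\end{lemma}

\begin{proof}
The Serre functor $\tau[1]$ sends the projective module $e_v\Lambda=E$ to the injective module $\sD(\Lambda e_v)$. Every non-zero map between these two objects has cone $Z[1]$. If $v$ is maximal, the injective module is simple, so such a map is surjective with kernel $Z$. If $v$ is minimal, the projective module is simple, so such a map is injective with cokernel $Z[1]$.
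\end{proof}

The next lemma is a form of the perpendicular calculus of Geigle and Lenzing \cite{GL91}.

\begin{lemma}\label{lem:remove}
Let $v$ be a maximal or minimal vertex of type $i$, and let $T_v$ be a shifted sheaf of length $l$. Let $A'$ be the squid algebra obtained by replacing $p_i$ with $p_i-l$, where the point $\rho_i$ is dropped if $l=p_i-1$. Then $\Lambda/\Lambda e_v\Lambda=\Lambda'\times\Lambda''$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item All vertices of the (possibly zero) algebra $\Lambda''$ have type $i$.
\item $\Lambda'=\End(T')$ for a tilting complex $T'$ over $A'$, and every vertex of $\Lambda'$ has the same type for $T'$ as for $T$.
\item $T'$ is aligned if and only if $T$ is aligned.
\item If $l=p_i-1$, then $T$ is aligned.
\end{enumerate}
\end{lemma}

\begin{proof}
Shifts and powers of $\tau$ preserve types and alignment. So we may assume $T_v=eA$, where $e=e_i(p_i-l)$. The ideal $AeA$ is a direct sum of copies of $eA$ as a right module. Since $v$ is maximal or minimal, $\Lambda e_v\Lambda$ is a direct sum of copies of $e_v\Lambda$. By \cite{CPS}, the bounded derived categories of $A/AeA$ and of $\Lambda/\Lambda e_v\Lambda$ therefore embed fully faithfully into $\kD$, both with image
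\[
\{Y\in\kD\mid\Hom(T_v,Y[n])=0\text{ for all }n\}.
\]
Now $A/AeA=A'\times A''$, where $A''$ consists of the vertices $e_i(j)$ with $j>p_i-l$. This induces the decomposition $\Lambda'\times\Lambda''$ and a derived equivalence between $\Lambda'$ and $A'$.

The indecomposable projective $\Lambda/\Lambda e_v\Lambda$-module at $u\neq v$ is the cone of a map from a sum of copies of $T_v$ to $T_u$. As an object of $\kD$, it thus has the same type as $T_u$.

The type of an exceptional object $Y$ can be read off from $Y$ as a complex of $A$-modules. Let $R\neq0$ be a regular representation of $M$. Then $Y$ has bundle type if and only if $\langle R,Y\rangle=-\langle Y,R\rangle$ is non-zero. Otherwise, $Y$ has type $h$ if and only if its cohomology is non-zero on the $h$-th arm. Indeed, the cohomology of an object of type $h$ vanishes on all other arms. If it vanished on the $h$-th arm too, then $[Y]$ would be a multiple of $[R]$, giving $\langle Y,Y\rangle=0$. This description of types is the same for $A'$ as for $A$, which proves (b). It also proves (a), since complexes over $A''$ are supported on the $i$-th arm and $R$ has a resolution by $e_FA$ and $e_GA$.

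The object $S$ in \eqref{eq:aligned} is an $A'$-module and is simple in a homogeneous tube for $A'$ as well. A shift of it is a $\Lambda$-module if and only if it is a $\Lambda'$-module. This gives (c).

Finally, let $l=p_i-1$. The sheaf $Z$ of Lemma \ref{lem:end} then has a summand of length $p_i$, and every non-zero bundle has a non-zero map to this summand. Since some $Z[n]$ is a $\Lambda$-module, all summands of bundle type have shift $n$. This is (d).
\end{proof}

\begin{proposition}\label{prop:reduce}
There are subsets $I_+,I_-\subseteq I$ and quotient algebras $\Lambda_+$, $\Lambda_-$ of $\Lambda$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda_\pm=\End(T_\pm)$ for a tilting complex $T_\pm$ over a squid algebra with exceptional points $\rho_i$, $i\in I_\pm$.
\item $\Lambda_+$ has a maximal and $\Lambda_-$ has a minimal vertex of bundle type.
\item If $T$ is aligned, then so are $T_+$ and $T_-$. If it is not, then $I_+=I_-=I$.
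\item $I_+\cup I_-=I$.
\end{enumerate}
\end{proposition}

\begin{proof}
As long as there is a maximal vertex which is not of bundle type, replace $\Lambda$ by the algebra $\Lambda'$ of Lemma \ref{lem:remove}. This process ends with an algebra $\Lambda_+$, and we let $I_+$ index the points that have not been dropped. Starting again from $\Lambda$ and using minimal vertices, we define $\Lambda_-$ and $I_-$. Statements (a)--(c) follow from Lemma \ref{lem:remove}.

Factoring out a maximal or minimal vertex does not change the morphism spaces between the other vertices. Consequently, in the first process there is no non-zero morphism of $\Lambda$ from a removed vertex to a remaining one. In the second process there is none from a remaining vertex to a removed one. Vertices of bundle type are never removed.

Suppose that $i\notin I_+\cup I_-$. Then $\Lambda$ has vertices of type $i$, and all of them are removed in both processes. So they have no non-zero morphisms to or from vertices of bundle type. Nor do they have any to or from vertices of type $h\neq i$, because distinct tubes are orthogonal. Hence $\Lambda$ is not connected. This is impossible, as $\Lambda$ is derived equivalent to the connected algebra $A$.
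\end{proof}

\section{Representation type}\label{sec:type}

We now combine the previous sections. Throughout, $\Lambda=\End(T)$ is an arbitrary basic algebra derived equivalent to $A$. Propositions \ref{prop:reduce} and \ref{prop:brick} and Lemma \ref{lem:end} give the following for each sign.
\begin{enumerate}
\item[$(**)$] If $s(I_\pm)\geq4$, then $\rmod\Lambda_\pm$ contains a brick which is a shifted bundle and has Euler form $\leq0$. If $s(I_\pm)\geq5$, then its Euler form is negative.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (3)$\Rightarrow$(1) and the last assertion are Theorem \ref{thm:flat}, and (1)$\Rightarrow$(2) is clear. Suppose that $\Lambda$ has only finitely many bricks. The simple object of a homogeneous tube is a brick with Euler form $0$. By \eqref{eq:aligned} and Proposition \ref{prop:infinite}, $T$ is not aligned. Hence $I_+=I$. The quotient $\Lambda_+$ has only finitely many bricks too, so $(**)$ and Proposition \ref{prop:infinite} give $s\leq3$.

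Since $T$ is not aligned, it has summands $Y[n]$ and $Y'[n']$ with bundles $Y,Y'$ and $n\neq n'$. The tilting property forces $\Hom(Y,Y')=0=\Hom(Y',Y)$. Polarising the formula of Lemma \ref{lem:euler}, we obtain
\[
0\geq\frac{\langle Y,Y'\rangle+\langle Y',Y\rangle}{\dim_kF}=(2-s)\rk Y\rk Y'+\sum_{i,j}s_i\,m_{i,j}(Y)\,m_{i,j}(Y').
\]
The last sum is non-negative and the ranks are positive, so $s\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (2)$\Rightarrow$(1) and the last assertion were proved in Section \ref{sec:tame}. Suppose that $\Lambda$ is not strictly wild. Then neither are its quotients $\Lambda_\pm$, so $s(I_\pm)\leq4$ by $(**)$ and Proposition \ref{prop:wild}. By Proposition \ref{prop:reduce}(d) we may take $J_+=I_+$ and $J_-=I\setminus I_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Here $s(J)=|J|$, so the first statement is Theorem \ref{thm:A}. The algebras $\Lambda^\pm$ of Section \ref{sec:tame} are tubular extensions or coextensions of the Kronecker algebra, of type $(2,\dots,2)$ with $|J_\pm|$ entries. They are domestic for $|J_\pm|\leq3$ and tame for $|J_\pm|=4$ \cite[\S\S4.9, 5.2]{Rin84}. By Proposition \ref{prop:tame}, a suitable $\Lambda_J$ is thus domestic for $t\leq6$ and tame for $t\leq8$. For $t\geq9$, every $\Lambda$ is strictly wild by Theorem \ref{thm:B}.

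It remains to show that a tame $\Lambda$ is not domestic if $t\in\{7,8\}$. We have $|I_\pm|\leq4$ as in the previous proof. By Proposition \ref{prop:reduce}, the complexes $T_\pm$ are aligned and one of the sets $I_\pm$ has four elements. Normalise $T_\pm$ so that its summands of bundle type have shift $0$.

Suppose that $|I_+|=4$. By Lemma \ref{lem:end} and Proposition \ref{prop:brick}, there is a bundle $N\in\rmod\Lambda_+$ which is a brick with self-extensions. Let $N(m)$ be its $m$-fold twist by the canonical element of the Picard group \cite{GL87}. This twist fixes every torsion sheaf up to isomorphism. So $N(m)$ satisfies the same vanishing conditions as $N$ with respect to the torsion summands of $T_+$. For $m\gg0$ we also have $\Ext^1(Y,N(m))=0$ for all bundle summands $Y$. Hence $N(m)$ is a $\Lambda_+$-module for $m\gg0$. If instead $|I_-|=4$, the same argument shows that $N(m)[1]$ is a $\Lambda_-$-module for $m\ll0$, because then $\Hom(Y,N(m))=0$.

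In both cases we obtain infinitely many bricks with pairwise non-proportional classes, each with $\Ext^1\neq0$ and $\Ext^2=0$. Such a brick is a smooth point of its module scheme, and its orbit is not open. Since the bricks form an open subset on which all orbits have the same dimension, there are infinitely many bricks with the same dimension vector. For a domestic algebra, however, the dimension vectors that carry infinitely many indecomposable modules are multiples of finitely many vectors. So $\Lambda$ is not domestic.
\end{proof}

\begin{example}
Let $k=F=G=\QQ$ and $M=\QQ^2$. The exceptional points are closed points of the projective line over $\QQ$, and $s_i$ is the degree of the $i$-th point. A single point of degree $3$ admits a representation-finite representative for every weight, although $C$ is wild for $p_1\geq4$. Two points of degree $4$ admit a representative which is not strictly wild. For three points of degrees $3,3,2$ we again have $s=8$, but now every algebra in the derived class is strictly wild. So the condition in Theorem \ref{thm:B} cannot be replaced by a bound on $s$.
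\end{example}

We have distinguished domestic from non-domestic tame type only over algebraically closed fields. In that case the results are summarised as follows, for arbitrary weights $p_i\geq2$ and arbitrary positions of the points.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
\text{number of weights}&\text{smallest type in the derived class}&\text{attained by}\\
\hline\hline
1&\text{domestic, representation-infinite}&\Lambda_J\\
\hline
2,\ 3&\text{representation-finite}&B^\flat\\
\hline
4,\ 5,\ 6&\text{domestic, representation-infinite}&\Lambda_J\text{ with }|J_\pm|\leq3\\
\hline
7,\ 8&\text{tame, not domestic}&\Lambda_J\text{ with }|J_\pm|\leq4\\
\hline
\geq9&\text{strictly wild}&\text{every algebra}\\
\hline
\end{array}
\]

\begin{thebibliography}{Rin90}

\bibitem[Bar]{Bar} M.~Barot, \emph{Representation-finite derived tubular algebras}, Arch. Math. \textbf{74} (2000).

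\bibitem[BL]{BL} M.~Barot and H.~Lenzing, \emph{Derived canonical algebras as one-point extensions}, Contemp. Math. \textbf{229} (1998).

\bibitem[Bur]{Bur} I.~Burban, \emph{Exceptional hereditary curves and real curve orbifolds}, arXiv:2411.06222.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Algebraic stratification in representation categories}, J. Algebra \textbf{117} (1988).

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem[DR]{DR} V.~Dlab and C.~M.~Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem[GL87]{GL87} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987.

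\bibitem[GL91]{GL91} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991).

\bibitem[Hap]{Hap} D.~Happel, \emph{Hochschild cohomology of piecewise hereditary algebras}, Colloq. Math. \textbf{78} (1998).

\bibitem[HR]{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982).

\bibitem[HS]{HS} D.~Happel and U.~Seidel, \emph{Piecewise hereditary Nakayama algebras}, Algebr. Represent. Theory \textbf{13} (2010).

\bibitem[Ker]{Ker} O.~Kerner, \emph{Representations of wild quivers}, CMS Conf. Proc. \textbf{19} (1996).

\bibitem[KLS]{KLS} B.~Kong, Y.~Liu and Y.~Shen, \emph{A counterexample to a global-dimension bound for weighted projective lines}, arXiv:2608.23981.

\bibitem[Kus]{Kus} D.~Kussin, \emph{Noncommutative curves of genus zero: related to finite dimensional algebras}, Mem. Amer. Math. Soc. \textbf{201} (2009), no.~942.

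\bibitem[Lad]{Lad} S.~Ladkani, \emph{Which canonical algebras are derived equivalent to incidence algebras of posets?}, Comm. Algebra \textbf{36} (2008).

\bibitem[Len]{Len} H.~Lenzing, \emph{Representations of finite dimensional algebras and singularity theory}, CMS Conf. Proc. \textbf{22} (1998).

\bibitem[LP]{LP} H.~Lenzing and J.~A.~de~la~Pe\~na, \emph{Concealed-canonical algebras and separating tubular families}, Proc. London Math. Soc. \textbf{78} (1999).

\bibitem[LS]{LS} H.~Lenzing and A.~Skowro\'nski, \emph{Quasi-tilted algebras of canonical type}, Colloq. Math. \textbf{71} (1996).

\bibitem[Mel]{Mel} H.~Meltzer, \emph{Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines}, Mem. Amer. Math. Soc. \textbf{171} (2004), no.~808.

\bibitem[Per]{Per} D.~Perniok, \emph{Coxeter-Dynkin algebras of canonical type}, arXiv preprint (2025), version of August 27, 2026.

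\bibitem[Ric]{Ric} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. \textbf{39} (1989).

\bibitem[Rin76]{Rin76} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976).

\bibitem[Rin84]{Rin84} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. \textbf{1099}, Springer, 1984.

\bibitem[Rin90]{Rin90} C.~M.~Ringel, \emph{The canonical algebras} (with an appendix by W.~Crawley-Boevey), Banach Center Publ. \textbf{26} (1990).

\end{thebibliography}

\end{document}
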